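# Cubic vertex-transitive graphs with an automorphism of order $n/r$, for every $r$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Potočnik and Toledo classified the cubic vertex-transitive graphs of order $n$ with an automorphism of order at least $n/3$. We prove a structure theorem for automorphisms of order $n/r$, with $r$ arbitrary. We also show that such a graph has a semiregular automorphism with $O(r^{3/2})$ orbits, and that no linear bound holds. This answers the two questions posed by Potočnik and Toledo. For large $n$, we determine all graphs with an automorphism of order greater than $n/6$ but no semiregular automorphism with at most five orbits.

## 1. Introduction

Graphs are finite, simple and connected. An automorphism is *semiregular* if all its vertex-orbits have the same length; this includes the identity. For a cubic vertex-transitive graph $\Gamma$ of order $n$, put
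$$\eta(\Gamma)=\min_{g\in\operatorname{Aut}\Gamma}\frac{n}{o(g)},\qquad \kappa(\Gamma)=\min_{g\text{ semiregular}}\frac{n}{o(g)}.$$
Thus $\eta\le\kappa$. Let $f(r)\le\infty$ be the least number such that $\kappa\le f(r)$ for all but finitely many cubic vertex-transitive graphs with $\eta\le r$.

### Previous results

Potočnik and Toledo [PT] classified the graphs with $\eta\le3$. Each either has $\kappa\le3$ or is a graph $\mathrm{SDW}(t,3)$, defined below, with $t\equiv3\pmod 6$. Hence $f(1)=1$, $f(2)=2$ and $f(3)=6$. In [PT, Section 8] they ask for which $r$ the value $f(r)$ is finite, and whether $f$ has a linear or polynomial bound. To my knowledge, finiteness has not been proved for any $r\ge4$.

For general $r$, Potočnik, Toledo and Verret [PTV] showed that an automorphism of order $n/r$ has at most $17r/6$ orbits. Barbieri, Grazian and Spiga [BGS] showed that every large cubic vertex-transitive graph has a semiregular automorphism of order at least $6$, which is best possible. The bounds on vertex-stabilisers in [PSV] and [BSS] depend on $n$. Lehner, Potočnik and Spiga [LPS] showed that nontrivial automorphisms of cubic arc-transitive graphs fix $o(n)$ vertices. This gives a qualitative form of Theorem 1(b) for arc-transitive graphs.

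### New results

Let $G=\operatorname{Aut}\Gamma$, and let $K\trianglelefteq G$ be the subgroup generated by all vertex-stabilisers. Call $\Gamma$ a *necklace of width $s$* if the $K$-orbits have size $s$ and can be listed cyclically as $\Delta_0,\dots,\Delta_{2t-1}$, with $t\ge3$, so that the edges of $\Gamma$ consist of

- a perfect matching between $\Delta_{2i-1}$ and $\Delta_{2i}$, for each $i$, and
- a $2$-regular bipartite graph between $\Delta_{2i}$ and $\Delta_{2i+1}$, for each $i$.

We call the $\Delta_j$ *layers* and the $2$-regular graphs *bands*; a band need not be connected. A necklace is not arc-transitive. It has an automorphism sending each $\Delta_j$ to $\Delta_{j+2}$, so it is a chain of $t$ copies of one labelled band, closed up by a permutation in $\operatorname{Sym}(s)$. Necklaces of bounded width therefore lie in finitely many families, each with the single parameter $t$.

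The split Praeger–Xu graphs (*SPX graphs*) are recalled in Section 2. They satisfy $\kappa=\eta$.

**Theorem 1.** *There is an absolute constant $c$ with the following property. Let $\Gamma$ be a cubic vertex-transitive graph of order $n$ that is not an SPX graph. Let $g\in G=\operatorname{Aut}\Gamma$ have order $n/r$, and put $R=(2r)^c$.*

*(a) We have $|G_v|\le R$, and $\langle g\rangle$ contains a semiregular normal subgroup of $G$ of index at most $R$ in $G$.*

*(b) Either $g$ is semiregular, or $n\le R$, or $\Gamma$ is a necklace of width at most $R$.*

Write $k_2$ and $k_{2'}$ for the $2$-part and the odd part of an integer $k$. Call $\delta>0$ *admissible* if $(p^2-1)_2=O(p^\delta)$ as $p$ ranges over the odd primes. Since $(p^2-1)_2\le2(p+1)$, the value $\delta=1$ is admissible.

**Theorem 2.**

*(a) Every cubic vertex-transitive graph satisfies $\kappa=O(\eta^{3/2})$, with an absolute constant. In particular, $f(r)$ is finite for every $r$.*

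*(b) $f(r)/r\to\infty$ as $r\to\infty$.*

*(c) For $\delta>0$, we have $f(r)=O(r^{1+\delta/2})$ if and only if $\delta$ is admissible. Consequently*
$$\frac{29}{24}\ \le\ \limsup_{r\to\infty}\frac{\log f(r)}{\log r}\ =\ 1+\frac12\limsup_{p\text{ prime}}\frac{\log\,(p^2-1)_2}{\log p}\ \le\ \frac32 .$$

The exponent $3/2$ is therefore optimal if, as conjectured, the least prime $p\equiv1\pmod{2^a}$ is $2^{(1+o(1))a}$. It is also optimal if there are infinitely many Mersenne primes.

Our examples come from one construction. Let $V$ be a finite vector space over $\mathbb F_p$, with $p$ odd. Let $0\ne w\in V$, $t\ge3$ and $\theta\in\mathrm{GL}(V)$, with $\theta^t=-1$. The graph $W(t,\theta,w)$ has vertex set $\mathbb Z_t\times V\times\{0,1\}$ and edges
$$(i,x,1)\sim(i+1,x,0),\qquad (i,x,0)\sim(i,x\pm w\theta^i,1).$$
For odd $t$, the choice $V=\mathbb F_p$, $w=1$, $\theta=-1$ gives the graph $\mathrm{SDW}(t,p)$ of [PT]. For $t\equiv2\pmod4$, write $\mathrm{TW}(t)$ for the graph given by $V=\mathbb F_5$, $w=1$, $\theta=2$.

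**Theorem 3.** *There is a constant $n_0$ such that a cubic vertex-transitive graph of order $n\ge n_0$ has $\eta<6$ if and only if either $\eta=\kappa\in\{1,2,3,4,5\}$ or it appears in the following table.*

| graph | condition | $\eta$ | $\kappa$ |
|---|---|---|---|
| $\mathrm{SDW}(t,3)$ | $t\equiv3\pmod 6$ | $3$ | $6$ |
| $\mathrm{SDW}(t,5)$ | $t\equiv5\pmod{10}$ | $5$ | $10$ |
| $\mathrm{TW}(t)$ | $t\equiv10\pmod{20}$ | $5$ | $20$ |

*In particular, $f(4)=6$ and $f(5)=20$.*

The proofs use the classification of finite simple groups, but no computer calculation. I have not evaluated $c$ or $n_0$. Unlike [PT] in its range, Theorem 3 does not list the small exceptions, and it does not enumerate the graphs with $\kappa\in\{4,5\}$.

## 2. Preliminaries

Throughout, $\Gamma$, $n$, $G$ and $K$ are as above, $C=\langle g\rangle\le G$, and $r=n/|C|$. Thus $|G:C|=r|G_v|$. Actions are on the right. We fix an admissible $\delta$. Implied constants are absolute, except that they may depend on $\delta$ in estimates involving $\delta$.

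We use the following known results.

**(T1)** If $\Gamma$ is arc-transitive, then $|G_v|$ divides $48$ (Tutte [T]). Otherwise $G_v$ is a $2$-group, by connectivity.

**(T2)** Every automorphism has order at most $n$, and every automorphism fixing a vertex has order at most $6$ [PTV]. So $r\ge1$, and $G_v$ has exponent dividing $4$ if $\Gamma$ is not arc-transitive.

**(T3)** For $t\ge3$ and $1\le j<t$, the graph $\mathrm{SPX}(t,j)$ has vertex set $\mathbb Z_2^j\times\mathbb Z_t\times\{+,-\}$. The vertex $(e_0,\dots,e_{j-1},i,+)$ is adjacent to $(e_0,\dots,e_{j-1},i,-)$ and to $(e_1,\dots,e_j,i+1,-)$ for both values of $e_j$. If $\Gamma$ is not arc-transitive and $G$ has an abelian normal subgroup that is not semiregular, then $\Gamma$ is an SPX graph [MSV, Theorem 1.2].

The automorphism group of $\mathrm{SPX}(t,j)$ is $\mathbb Z_2^t\rtimes D$, with $D$ dihedral of order $2t$ [BGS, Section 2]. Its elements have order at most $2t$. A one-step rotation times a single coordinate flip has order $2t$. It is semiregular, because its $t$-th power flips every coordinate. So $\kappa=\eta=2^j$ for this graph.

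**(T4)** If $C$ is a cyclic subgroup of a finite group $G$, then its core $Z$ satisfies $|G:Z|\le|G:C|^2$ (Lucchini; see [I, Theorem 2.20]).

**(T5)** A cyclic subgroup of a nonabelian simple group $T$ has order $O(|T|^{1/3})$. Indeed, Vdovin [V] proved that $|A|^3<|T|$ for all abelian $A\le T$ unless $T\cong\mathrm{PSL}_2(q)$. In $\mathrm{PSL}_2(q)$, element orders are at most $q+1$.

For odd $p$ we have $(p^j-1)_2\le j_2\,(p^2-1)_2$. By considering eigenvalues, it follows that
$$o(\alpha)\le eD\,(p^2-1)_2\quad\text{for every $2$-element }\alpha\in\mathrm{GL}_D(p^e).\tag{1}$$

Let $L\le M$ be normal subgroups of $G$, and put $X=M/L$. Write $X_C=(C\cap M)L/L$. This is a cyclic subgroup of $X$ centralised by $C$, and
$$|X:X_C|=|CM:CL|\quad\text{divides}\quad|G:C|.\tag{2}$$

### The orbits of $K$

The group $G/K$ acts regularly on the set of $K$-orbits. If $\Gamma$ is arc-transitive, every neighbourhood lies in a single $K$-orbit, so $|G:K|\le2$.

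Suppose that $\Gamma$ is not arc-transitive and $G_v\ne1$. Then $G_v$ fixes exactly one neighbour $v'$ of $v$ and interchanges the other two. We have $G_{v'}=G_v$, and the edges $vv'$ form a $G$-invariant perfect matching. The group $G$ is transitive on the arcs of this matching and on the remaining arcs.

Choose $x\in G$ reversing $vv'$, and $y\in G$ reversing another edge at $v$. By connectivity,
$$G=\langle G_v,x,y\rangle,\qquad x^2,y^2\in G_v,\qquad G_v^x=G_v,\qquad |G_v:G_v\cap G_v^y|=2.\tag{3}$$
If $K$ has more than four orbits, then $G/K$ is dihedral of order $2t\ge6$. The quotient graph is then its Cayley graph with respect to $xK$ and $yK$. So $\Gamma$ is a necklace.

**Lemma 4.** *Let $N\trianglelefteq G$, with $N\le K$ and $N_v\ne1$. Then $N$ and $K$ have the same orbits, $K=NG_v$, and $|K:N|$ is a power of $2$.*

*Proof.* By connectivity and normality, $N_v$ acts nontrivially on the neighbourhood of $v$, for every $v$. A nontrivial normal subgroup of a permutation group on three points has the same orbits as the whole group. So $N_v$ and $G_v$ have the same orbits on that neighbourhood.

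An element stabilising $v^N$ lies in $G_vN$, and hence stabilises $w^N$ for each neighbour $w$ of $v$. By connectivity, it stabilises every $N$-orbit. Thus $K$ stabilises every $N$-orbit, and $K=NG_v$.

Finally, $|K:N|=|G_v:N_v|$. This is a power of $2$ by (T1), since $3$ divides $|N_v|$ in the arc-transitive case. ∎

Let $O^2(K)$ denote the smallest normal subgroup of $K$ whose quotient is a $2$-group.

**Lemma 5.** *Suppose that $M=O^2(K)\ne1$, and choose $L$ so that $X=M/L$ is a chief factor of $G$. Then $X$ is not a $2$-group and $L$ is semiregular. If $\Gamma$ is not arc-transitive, then $G_v$ acts faithfully on $X$ by conjugation.*

*Proof.* The group $K/L$ is not a $2$-group. This gives the first assertion and, by Lemma 4, the second.

Suppose that $\Gamma$ is not arc-transitive and that $1\ne a\in G_v$ centralises $X$. Its normal closure $N$ also centralises $X$. By Lemma 4, $M\le N\le K$. So $X$ is central in $N/L$. It is therefore an abelian chief factor, and has odd order.

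Since $N/M$ is a $2$-group, $N/L$ is the direct product of $X$ and a Sylow $2$-subgroup. This is impossible, because $N$ is generated by $2$-elements. ∎

## 3. An estimate for simple groups

**Lemma 6.** *Let $T$ be a nonabelian simple group and $\alpha\in\operatorname{Aut}T$ a $2$-element, possibly trivial. Let $A\le T$ be a cyclic subgroup of odd order centralised by $\alpha$, and put $u=|T|_{2'}/|A|$. Then*
$$|\operatorname{Aut}T|\le(2u)^{O(1)}\qquad\text{and}\qquad o(\alpha)\ll u^{\delta/2}.$$

*Proof.* We may discard finitely many groups. Since $|\operatorname{Aut}T|\le|T|^2$, for the first assertion it suffices to show that $\log|T|\ll\log 2u$.

If $T=\operatorname{Alt}(k)$ with $k\ge7$, then $|T|_2\le 2^k$ and $|A|\le2^k$. Thus $u\ge k!/4^k$, while $o(\alpha)\le k$. Both assertions follow.

Now let $T$ be of Lie type, with untwisted rank $d$ and field parameter $q=p^e$. We use the following standard facts [GLS, Chapter 2].

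- The $p$-part of $|T|$ satisfies $|T|_p^2<|T|\le|T|_p^3$, and $\log|T|\gg ed^2$.
- If $p$ is odd, then $|T|_p\ge q^{d(d+1)/2}$.
- The inner-diagonal automorphisms form a normal subgroup of index at most $6e$ in $\operatorname{Aut}T$. The adjoint representation embeds this subgroup in $\mathrm{GL}_D(q^6)$, with $D\ll d^2$.

Note also that a $p$-element of $\mathrm{GL}_D(q^6)$ has order less than $pD$.

If $p=2$, then (T5) gives $u\gg|T|^{1/2-1/3}$. Also $o(\alpha)\le12eD\ll\log|T|$. Both assertions follow.

Suppose that $p$ is odd. By (1),
$$o(\alpha)\ll(ed)^2p^\delta.\tag{4}$$

If $d\ge2$, put $\nu=ed(d+1)/2\ge3$. We have $u\ge|T|_p/(pD)$, $|T|_p\ge p^\nu$ and $D\ll\nu$. Hence $u\gg|T|_p^{2/3}/\log|T|_p$, which gives the first assertion. Also $u\gg p^2\,3^\nu/\nu$, so (4) gives $o(\alpha)\ll\nu^2p^\delta\ll u^{\delta/2}$.

Finally, let $T=\mathrm{PSL}_2(q)$ with $q$ odd. Either $|A|=p$, in which case $u\ge(q^2-1)_{2'}\ge(q-1)/2$, or $p\nmid|A|$, in which case $u\ge q$. This gives the first assertion.

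Put $\beta=\alpha^e\in\mathrm{PGL}_2(q)$. If $o(\beta)\le2$, then $o(\alpha)\le2e\ll u^{\delta/2}$. Otherwise the centraliser of $\beta$ in $\mathrm{PGL}_2(q)$ is cyclic of order $q-\varepsilon$, where $\varepsilon=\pm1$ and $4\mid q-\varepsilon$. This centraliser contains $A$, so
$$u\ge q(q+\varepsilon)/2\gg p^{2e}.$$
By (4), $o(\alpha)\ll e^2p^\delta\ll u^{\delta/2}$. ∎

## 4. Graphs that are not arc-transitive

**Proposition 7.** *Suppose that $\Gamma$ is neither arc-transitive nor an SPX graph. Then $|G_v|\le(2r)^{O(1)}$. If $g$ is not semiregular, then $|C|_2\ll r^{\delta/2}$.*

*Proof.* We may assume that $G_v\ne1$. By (T3), $K$ is nonabelian. Let $h$ generate the Sylow $2$-subgroup of $C$. If $g$ is not semiregular, then (T1) shows that $\langle h\rangle$ contains an involution $z$ fixing a vertex.

### Case 1: $K$ is a $2$-group

Put $A=G_v$ and $|A|=2^l$. The Frattini subgroup $\Phi(K)$ is semiregular. Otherwise Lemma 4 would give $K=\Phi(K)A$, so $K=A$, although $A$ is core-free. Hence $A$ is elementary abelian, and $K$ is generated by involutions.

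The group $\bar K=K/[K',K]$ is nonabelian of class $2$ and is generated by involutions. Thus $\bar K/\bar K'$ and $\bar K'$ are elementary abelian, and $\bar K$ has exponent $4$. By (2),
$$|\bar K|\le4r|A|.\tag{5}$$

We claim that $|\bar K|\ge|A|^2$. We use the method of shifted generators, familiar from the work of Tutte [T] and Djoković [D].

With $x,y$ as in (3), put $\sigma=xy$ and $H=\langle A,\sigma\rangle$. Since $\sigma^x=y^2\sigma^{-1}x^2$, the element $x$ normalises $H$, and $G=H\cup Hx$. Put
$$A_i=A^{\sigma^i},\qquad I_j=A_0\cap\dots\cap A_j.$$
The subgroup generated by the $A_i$ is normalised by $H$, and $x$ normalises $A$. So this subgroup is $K$.

By (3), $|I_j:I_{j+1}|\le2$. Suppose that $I_j=I_{j+1}$. Then $I_j\le I_j^\sigma$, so $\sigma$ normalises $I_j$. So does $A$, being abelian. The only $G$-conjugates of $I_j$ are then $I_j$ and $I_j^x$, both of which lie in $A$. Hence $I_j=1$. It follows that $|I_j|=2^{l-j}$ for $0\le j\le l$.

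Let $I_{l-1}=\langle a_0\rangle$ and $a_i=a_0^{\sigma^i}$. Then
$$a_i\in A_i\cap\dots\cap A_{i+l-1},\qquad a_i\notin A_{i+l}.$$
For $0\le i<l$, the group $A_{i+l}$ contains $a_{i+1},\dots,a_{l-1}$ but not $a_i$. So $a_0,\dots,a_{l-1}$ form a basis of $A_{l-1}$. Consequently the $a_i$ generate $K$, and $a_i$ commutes with $a_j$ whenever $|i-j|<l$.

Suppose that $\bar a_j\in\langle\bar a_0,\dots,\bar a_{j-1}\rangle$ for some $0\le j\le2l-1$. This subgroup is then $\sigma$-invariant and equals $\bar K$. But $\bar a_{l-1}$ commutes with all its generators. So $\bar a_{l-1}$, and hence every $\bar a_i$, is central in $\bar K$. This contradicts the fact that $\bar K$ is nonabelian. Thus $|\bar K|\ge2^{2l}$, as claimed.

By (5), we obtain $|A|\le4r$ and $|\bar K|\le16r^2$.

Now suppose that $g$ is not semiregular. Let $d\le\log_2(16r^2)$ be the dimension of $\bar K/\bar K'$ over $\mathbb F_2$, and assume that $o(h)\ge4d$. As $h$ acts unipotently on $\bar K/\bar K'$, the element $h^{o(h)/4}$ acts trivially on it. This element therefore also acts trivially on $\bar K'$. Since $\bar K'$ has exponent $2$, its square $z$ acts trivially on $\bar K$.

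The normal closure of $z$ thus has central image in $\bar K$. By Lemma 4, this image and the abelian group $\bar A$ generate $\bar K$. So $\bar K$ is abelian, a contradiction. Hence
$$o(h)<4\log_2(16r^2)\ll r^{\delta/2}.$$

### Case 2: $K$ is not a $2$-group

A Sylow $2$-subgroup of $G$ containing $h$ has an orbit of length at most $n_2$. By (T2), every orbit of $\langle h\rangle$ has length at least $o(h)/4$. Hence $o(h)\le4n_2$, and
$$|G:C|_{2'}=\frac{n_{2'}}{|C|_{2'}}=\frac{r\,o(h)}{n_2}\le4r.$$
Let $X$ be the chief factor in Lemma 5. By (2),
$$|X:X_C|_{2'}\le4r.\tag{6}$$
The group $G_v$ acts faithfully on $X$. If $g$ is not semiregular, then $z$ acts nontrivially, so $\langle h\rangle$ also acts faithfully.

*Case 2a: $X=\mathbb F_p^d$, with $p$ odd.* By (6), $p^{d-1}\le4r$. If $d=1$, then $G_v$ is cyclic and so has order at most $4$. If $d\ge2$, then $|X|\le(4r)^2$ and
$$|G_v|\le\prod_{j=1}^d(p^j-1)_2\le(d!)_2\,p^{2d}\le|X|^3.$$

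Suppose that $g$ is not semiregular. We may assume that $o(h)\ge16$, so $z$ is an eighth power. By (3) and (T2), $G$ is generated by elements of order dividing $8$. Hence $z$ has determinant $1$ on $X$. Its $(-1)$-eigenspace $Y$ therefore has dimension $e\ge2$.

Since $z$ centralises $X_C$, we have $Y\cap X_C=0$. So $p^e\le4r$ by (6). The group $\langle h\rangle$ acts faithfully on $Y$, and (1) gives
$$o(h)\ll e\,p^\delta\ll p^{e\delta/2}\ll r^{\delta/2}.$$

*Case 2b: $X=T^k$, with $T$ nonabelian simple.* As $G_v$ is a $2$-subgroup of $\operatorname{Aut}T\wr\operatorname{Sym}(k)$, we have $|G_v|\le(2|\operatorname{Aut}T|)^k$.

If $k=1$, apply Lemma 6 with $\alpha=1$ and with $A$ the odd part of $X_C$. Here $u\le4r$ by (6). If $k\ge2$, then $|X_C|$ divides $|T|$, so (6) gives $|T|_{2'}^k\le(4r)^2$. In this case apply Lemma 6 with $\alpha=1$ and $A=1$. Either way, $|G_v|\le(2r)^{O(1)}$.

Suppose that $g$ is not semiregular. Choose an $\langle h\rangle$-orbit $T_1,\dots,T_j$ of simple factors such that $z$ acts nontrivially on their product $X_1$. Then $\langle h\rangle$ is faithful on $X_1$, and $h^j$ induces on $T_1$ an automorphism $\alpha$ of order $o(h)/j$.

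The projection to $X_1$ of the odd part of $X_C$ is centralised by $h$. It therefore projects injectively to $T_1$, with image a cyclic group $A$ centralised by $\alpha$. Put $u=|T|_{2'}/|A|$. By (6),
$$4r\ge|T|_{2'}^{\,j-1}u\ge3^{j-1}u.$$
Lemma 6 now gives
$$o(h)=j\,o(\alpha)\ll j\,u^{\delta/2}\ll(3^{j-1}u)^{\delta/2}\ll r^{\delta/2}.\qquad∎$$

## 5. The structure theorem and the upper bounds

**Proof of Theorem 1.** By (T1) and Proposition 7, both $|G_v|$ and $|G:C|$ are at most $(2r)^{O(1)}$. By (T4), the core $Z$ of $C$ has index at most $(2r)^{O(1)}$ in $G$. The subgroup $Z_v$ is characteristic in the cyclic group $Z$. It is therefore normal in $G$, and so trivial. This proves (a).

Suppose that $g$ is not semiregular. Choose $1\ne z\in C$ fixing a vertex, and let $N$ be its normal closure. The centraliser of $Z$ is normal and contains $z$, so it contains $N$. Thus $N\cap Z$ is central in $N$, of index $i\le|G:Z|$.

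The transfer $N\to N\cap Z$ is the homomorphism $a\mapsto a^i$ [I, Theorem 5.6]. It kills every conjugate of $z$, because these elements fix vertices and $Z$ is semiregular. Hence $N$ has exponent dividing $i$. As $N\cap Z$ is cyclic, it follows that $|N|\le i^2$.

By Lemma 4, the $K$-orbits have size at most $i^2$. Choose the absolute constant $c$ large enough that $R\ge4i^2$. If $n>R$, then $K$ has more than four orbits, and $\Gamma$ is a necklace by Section 2. ∎

**Proof of Theorem 2(a).** Choose $g$ of maximal order, so that $r=\eta$. If $g$ is semiregular or $\Gamma$ is an SPX graph, then $\kappa=\eta$. Assume that neither holds.

If $\Gamma$ is not arc-transitive, the odd part of $C$ is semiregular. Proposition 7 gives
$$\kappa\le r|C|_2\ll\eta^{1+\delta/2},\tag{7}$$
and we may take $\delta=1$.

Suppose that $\Gamma$ is arc-transitive. Then $M=O^2(K)$ contains an element of order $3$ of $G_v$. By Lemma 4 and (T1), $|K:M|\le16$, so $|G:M|\le32$. Take $X=M/L$ as in Lemma 5. Since $C\cap L$ is semiregular,
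$$\kappa\le r\,|C:C\cap L|\le32r|X_C|.$$

As $L$ is semiregular, $X$ has an element of order $3$. If $X$ is abelian, it is therefore an elementary abelian $3$-group, and $|X_C|\le3$.

Otherwise $X=T^k$ with $T$ simple. Here $k\le32$, since $G$ permutes the factors transitively and $M$ normalises each of them. By (T5) and (2),
$$|X_C|^3\ll|X|\le48r|X_C|.$$
So $|X_C|\ll r^{1/2}$, and $\kappa\ll r^{3/2}$. ∎

Fix $r$. By Theorem 1(b), all but finitely many arc-transitive graphs with $\eta\le r$ have $\kappa=\eta$. Together with (7), this proves
$$f(r)\ll r^{1+\delta/2}\qquad\text{for every admissible }\delta.\tag{8}$$

## 6. The examples

**Proposition 8.** *Let $\theta$ have order $2^a$, and suppose that one of the following holds.*

*(i) $V=\mathbb F_p$ and $w=1$, with either $\theta=-1$ or $(p,\theta)=(5,\pm2)$.*

*(ii) $V=\mathbb F_p^2$, $\theta\in\mathrm{SL}_2(p)$, $a\ge3$, and $w$ is not an eigenvector of $\theta$.*

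*Let $t=2^{a-1}u$, where $u$ is odd and sufficiently large in terms of $p$. Then $W(t,\theta,w)$ is a cubic vertex-transitive graph of order $2^au|V|$. The largest order of a semiregular automorphism is $\operatorname{lcm}(p,u)$. The largest order of any automorphism is $\max\{2^au,\operatorname{lcm}(p,u)\}$.*

*In particular, if $p\mid u$, then $\eta=|V|$ and $\kappa=2^a|V|$. In case (i), if $p\nmid u$, then $\eta=\kappa=2^a$.*

*Proof.* In both cases $\theta^{2^{a-1}}=-1$, so $\theta^t=-1$. Put $w_i=w\theta^i$. In case (ii), the Cayley–Hamilton theorem gives
$$w_{i+1}+w_{i-1}=\tau w_i,$$
where $\tau=\operatorname{tr}\theta$ is nonzero because $\theta^2\ne-1$. So any three consecutive $w_i$ are pairwise independent. In both cases $w_0$ and $w_1$ span $V$, so the graph is connected.

*Transitivity.* The translations of $V$ act as automorphisms, and so does
$$\gamma:(i,x,\varepsilon)\mapsto(i+1,x\theta,\varepsilon).$$
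The element $\gamma$ has order $2t=n/|V|$. It is not semiregular, because $\gamma^t$ acts as $x\mapsto-x$. Put $G^+=V\rtimes\langle\gamma\rangle$.

There is a map $\beta\in\mathrm{GL}(V)$ with $w_i\beta=\pm w_{-i}$ for all $i$. In case (i), take $\beta=1$. In case (ii), put $w_0\beta=w_0$ and $w_1\beta=w_{-1}$, and use the recurrence. The map $(i,x,\varepsilon)\mapsto(-i,x\beta,1-\varepsilon)$ is then an automorphism. Together with $G^+$ it generates a vertex-transitive group.

*The full automorphism group.* Theorem 1(b), applied to $\gamma$, shows that the graph is not arc-transitive when $u$ is large. The element $\gamma^t$ fixes $(0,0,0)$ and interchanges $(0,\pm w,1)$. So the invariant matching of Section 2 consists of the edges $(i,x,1)\sim(i+1,x,0)$.

Forgetting the $V$-coordinate maps the graph onto a $2t$-cycle whose edges alternate between the two types. By connectivity, a type-preserving homomorphism to this cycle is determined by the image of one vertex. Hence every automorphism permutes the sets $\{i\}\times V\times\{\varepsilon\}$.

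Consider an automorphism stabilising all these sets. It induces the same permutation $\pi_i$ of $V$ on $\{i-1\}\times V\times\{1\}$ and on $\{i\}\times V\times\{0\}$. Moreover,
$$\pi_i(\{x\pm w_i\})=\{\pi_{i+1}(x)\pm w_i\},\qquad \pi_i(\{x\pm w_{i-1}\})=\{\pi_{i-1}(x)\pm w_{i-1}\}.\tag{9}$$
Thus $\pi_i(x+2w_j)-\pi_i(x)=\pm2w_j$ for $j\in\{i-1,i\}$. By injectivity, the sign is constant along each line in direction $w_j$. In case (ii), comparing the two routes from $x$ to $x+2w_{i-1}+2w_i$ shows that it is also constant in the other direction.

So $\pi_i$ is affine, and its linear part sends $w_i$ to $\pm w_i$. Taking midpoints in (9) gives $\pi_{i+1}=\pi_i$. The common linear part sends every $w_j$ to $\pm w_j$. It is therefore $\pm1$; in case (ii) this uses the pairwise independence of $w_0,w_1,w_2$.

The automorphisms stabilising all the sets are thus the maps $x\mapsto\pm x+b$ with $b\in V$, and these lie in $G^+$. Any automorphism outside $G^+$ must reflect the $2t$-cycle. Its square is one of these maps, so its order is at most $2p$. We assume that $u\ge2p$.

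*Elements of $G^+$.* Consider $\gamma^j$ followed by a translation. If $\theta^j\ne1$, then some power of $\theta^j$ is $-1$, so $\theta^j-1$ is invertible. The element is then conjugate to $\gamma^j$. This has even order dividing $2t$, so $\gamma^t$ is one of its powers and it is not semiregular.

The elements with $\theta^j=1$ form the group $V\times\langle\gamma^{2^a}\rangle\cong V\times\mathbb Z_u$. This group is semiregular, and its largest element order is $\operatorname{lcm}(p,u)$. The proposition follows. ∎

**Proof of Theorem 2(b) and (c).** Let $p\equiv\pm1\pmod8$ be prime, and put $2^a=(p^2-1)_2/2$. Then $a\ge3$, and $2^a$ divides $p-1$ or $p+1$. The group $\mathrm{SL}_2(p)$ has cyclic subgroups of both these orders, so it has an element of order $2^a$. Applying Proposition 8 to all large odd multiples $u$ of $p$ gives
$$f(p^2)\ge\tfrac12\,p^2\,(p^2-1)_2.\tag{10}$$

Fix $k\ge3$. By the prime number theorem in arithmetic progressions, for every large $r$ there is a prime $p\equiv1\pmod{2^k}$ with $r/4\le p^2\le r$. Since $f$ is nondecreasing, (10) gives $f(r)\ge2^{k-2}r$. This proves (b).

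If $f(r)=O(r^{1+\delta/2})$, then (10) gives $(p^2-1)_2=O(p^\delta)$ for $p\equiv\pm1\pmod 8$. All other odd primes have $(p^2-1)_2=8$. So $\delta$ is admissible. The converse is (8). Taking the infimum over $\delta$ gives the equality in (c).

Finally, Chang [C] proved that if the largest prime factor of $q$ is $q^{o(1)}$, then each reduced residue class modulo $q$ contains a prime at most $q^{12/5+o(1)}$. Apply this to the class $1$ modulo $2^k$. The upper limit over primes in (c) is then at least $5/12$, which gives the bound $29/24$. ∎

## 7. Automorphisms of order greater than $n/6$

**Proposition 9.** *Suppose that $n$ is sufficiently large, $\Gamma$ is not an SPX graph, $g$ is not semiregular, and $r<6$. Then $\Gamma$ is $\mathrm{SDW}(t,3)$ or $\mathrm{SDW}(t,5)$ with $t$ odd, or $\mathrm{TW}(t)$ with $t\equiv2\pmod4$.*

*Proof.* By Theorem 1, $\Gamma$ is a necklace, and $|K|=s|G_v|$ is bounded. If $g$ reflected the cycle of layers, then $g^2\in K$, and $n$ would be bounded. So $g$ rotates the layers, by an even number of steps. The unique involution $z$ of $C$ fixes a vertex.

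In this proof, a *cycle* means a component of a band. All cycles have the same length $2q$, with $q\ge2$. Each meets two layers, in its two *halves*. The *partner* of a vertex is its neighbour in the invariant matching.

The *weight* of a $C$-invariant vertex set $S$ is $|S|/|C|$. The whole vertex set has weight $r<6$, and the union of the layers of either parity has weight $r/2<3$. For a cycle $Y$, the setwise stabiliser $C_Y$ lies in $K$ and preserves both halves. The union of the $C$-images of $Y$ has weight $2q/|C_Y|$.

*Step 1: $q\le5$.* By connectivity, $z$ fixes some vertex $y_0$ and moves one of its neighbours. So $z$ reflects the cycle $Y$ through $y_0$. The kernel of $C_Y$ on $Y$ is a $2$-subgroup of $C$ not containing $z$, and is therefore trivial. A cyclic group of symmetries of a cycle that contains a reflection has order $2$. Hence $C_Y=\langle z\rangle$, and the images of $Y$ have weight $q$. So $q\le5$.

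*Step 2: $q\ne4$.* Suppose that $q=4$. The two vertices of $Y$ fixed by $z$ then lie in the same layer. They lie in different $C$-orbits, of total weight $1$.

The partners of the vertices in these orbits form a set of weight $1$. They are fixed by $z$ and lie in layers of the opposite parity. In those layers the images of $Y$ have weight $2$ and contain no vertex fixed by $z$. This gives $r/2\ge3$, a contradiction. So $q\in\{2,3,5\}$.

*Step 3: the partners of a half form a single half.* Partition each half according to the cycles containing the partners of its vertices. This is the idea of attachment sets, due to Marušič [M]. By vertex-transitivity, all parts have the same size. As $q$ is prime, this size is $1$ or $q$. Suppose that it is $1$.

Choose $y\in Y$ moved by $z$; if $q=3$, choose it in the half containing $y_0$. Let $U$ be the cycle containing the partner of $y$. Since $y$ and $y^z$ lie in the same half, $U^z\ne U$. Thus $C_U$ has odd order. It is then semiregular on each half of $U$, so its order divides $q$.

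The images of $U$ are disjoint from those of $Y$. Their weight is at least $2$, and equals $4$ if $q=2$. Since $r<6$, we must have $q=3$ and $C_U=\langle b\rangle$ of order $3$. The images of $Y$ and $U$ then have total weight $5$.

Let $U'$ be the cycle containing the partner of $y_0$; it is $z$-invariant. Consider the cycles in the two bands containing $Y$ and $U$, and call two of them adjacent if a matching edge joins them. Each is adjacent to exactly three others, and $K$ is transitive on the cycles of each band. The neighbours of $Y$ are $U$, $U^z$ and $U'$. Both $U$ and $U^z$ have neighbourhood $\{Y,Y^b,Y^{b^2}\}$.

By transitivity, $U'$ also shares its neighbourhood with another cycle. That cycle is adjacent to $Y$, so it is $U$ or $U^z$. These six cycles therefore form a component $K_{3,3}$. As $b$ stabilises $U$ and $U^z$, it stabilises $U'$. So $C_{U'}\ge\langle z,b\rangle$.

On the other hand, the partner of $y_0$ has stabiliser $\langle z\rangle$ in $C$ and lies in a half of size $3$. Hence $|C_{U'}|=6$. The images of $U'$ thus form a third orbit of cycles, of weight $1$. This gives $r\ge6$, a contradiction.

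*Step 4: identifying the graph.* By Step 3 and connectivity, the halves form a single closed chain, in which the two types of edges alternate. An automorphism fixing a vertex stabilises every half. So the halves are the layers, and $s=q$.

If $q=2$, then $K$ is abelian, and $\Gamma$ is an SPX graph by (T3). Hence $q\in\{3,5\}$.

An element of $K$ fixing one layer pointwise fixes both neighbouring layers pointwise, and so is trivial. Thus $K$ embeds in the group of symmetries of any one of the $2q$-cycles that preserve its halves. This group is dihedral of order $2q$. Since $|K|=q|G_v|\ge2q$, the embedding is an isomorphism.

Let $k\in K$ have order $q$, and let $o_j$ be the unique vertex of $\Delta_j$ fixed by $z$. Give the vertex $o_{2i+\varepsilon}^{k^x}$ the label $(i,x,\varepsilon)$, for $x\in\mathbb F_q$. Then $k$ acts as $x\mapsto x+1$ and $z$ acts as $x\mapsto-x$. The edges are therefore
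$$(i,x,1)\sim(i+1,x,0),\qquad(i,x,0)\sim(i,x\pm w_i,1),$$
for some $w_i\in\mathbb F_q^\times$. Replacing $k$ by a power, we may assume that $w_0=1$.

We have $C\cap K=C_Y=\langle z\rangle$. If $CK/K$ has index $d$ in the rotation group of order $t$, then $|C|=2t/d$ and $r=qd$. So $d=1$, and some element $g_1\in C$ maps each $\Delta_j$ to $\Delta_{j+2}$. It generates $C$ modulo $\langle z\rangle$, and we may choose it to generate $C$, since generators of a quotient of a finite cyclic group lift to generators.

The element $g_1$ commutes with $z$ and normalises $\langle k\rangle$. It therefore has the form
$$(i,x,\varepsilon)\mapsto(i+1,x\theta,\varepsilon)$$
for some $\theta\in\mathbb F_q^\times$. Hence $w_i=\pm\theta^i$. Also $g_1^t=z$, so $\theta^t=-1$.

Either $\theta=-1$ and $t$ is odd, or $q=5$, $\theta=\pm2$ and $t\equiv2\pmod4$. The two signs in the latter case give the same graph. ∎

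**Proof of Theorem 3.** Suppose that $n$ is large and $\eta<6$, and choose $g$ of maximal order. If $g$ is semiregular or $\Gamma$ is an SPX graph, then $\eta=\kappa\le5$. Otherwise $\Gamma$ is one of the graphs in Proposition 9, and Proposition 8(i) applies. If $p\nmid u$, then $\eta=\kappa\in\{2,4\}$. If $p\mid u$, we obtain exactly the three rows of the table.

The converse also follows from Proposition 8. Each row is an infinite family, so $f(4)=6$ and $f(5)=20$. ∎
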